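\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\tB}{\widetilde{B}}

\title{On the pointwise convergence of Picard's iteration\\ for the Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dascaliuc, Pham and Thomann used stochastic cascades to prove that the entire Picard iteration for the Fourier-transformed Navier-Stokes equations converges pointwise, for small data or short times, in any function setting that is admissible for the Montgomery-Smith equation. We prove their theorem, with the same smallness constant, by one induction followed by dominated convergence. The induction gives explicit majorants for the increments of the iteration, and their norms are at least halved at each step. It uses no probability, no fixed-point theorem and no solution of a comparison equation. The same majorants yield a pointwise geometric rate of convergence and the integrability of the cascade solution processes.
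\end{abstract}

\noindent\textbf{AMS subject classification.} 35Q30, 35C15, 60J80.

\section{Introduction}\label{intro}

Mild solutions of the Navier-Stokes equations are usually built as norm limits of successive approximations. This paper concerns the convergence of the same approximations at an individual frequency and time. Our purpose is to give a short proof of the pointwise convergence theorem of Dascaliuc, Pham and Thomann \cite[Sec.\ 4.2]{DPT}.

For $d\ge2$, the velocity $u$ and the pressure $p$ of an incompressible viscous fluid filling $\R^d$ obey
\begin{equation}\label{NS}\tag{NS}
\partial_tu-\Delta u+u\cdot\nabla u+\nabla p=0,\qquad \operatorname{div}u=0,\qquad u(\cdot,0)=u_0.
\end{equation}
Put $c_0=(2\pi)^{-d/2}$ and $v(\xi,t)=c_0\int u(x,t)e^{-ix\cdot\xi}dx$. The mild form of \eqref{NS} then reads
\begin{equation}\label{FNS}\tag{FNS}
v=U(v_0)+B(v,v),
\end{equation}
where $U(v_0)=e^{-t|\xi|^2}v_0$ and, for $\xi\ne0$,
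\begin{align}
B(f_1,f_2)(\xi,t)&=c_0|\xi|\int_0^t\int_{\R^d}e^{-(t-s)|\xi|^2}f_1(\eta,s)\odot_\xi f_2(\xi-\eta,s)\,d\eta\,ds,\label{B}\\
a\odot_\xi b&=-\tfrac{i}{2}\big((e_\xi\cdot b)\,\pi_\xi a+(e_\xi\cdot a)\,\pi_\xi b\big).\label{odot}
\end{align}
Here $e_\xi=\xi/|\xi|$ and $\pi_\xi a=a-(e_\xi\cdot a)e_\xi$. Picard's iteration is the sequence
\begin{equation}\label{picard}
v^{(0)}=0,\qquad v^{(n+1)}=U(v_0)+B(v^{(n)},v^{(n)}).
\end{equation}
Let $\tB$ be the operator on scalar functions defined by \eqref{B} with the ordinary product in place of $\odot_\xi$. The equation
\begin{equation}\label{FMS}\tag{FMS}
w=U(w_0)+\tB(w,w)
\end{equation}
is the Fourier form of the model introduced by Montgomery-Smith \cite{MS}.

Le Jan and Sznitman \cite{LJS} represented solutions of \eqref{FNS} as expectations over a branching process, and Bhattacharya et al.\ \cite{Bh} identified the Picard iterates with expectations over truncated trees. Bl\"omker, Romito and Tribe \cite{BRT} studied the integrability of such representations through a scalar comparison equation. Deterministic tree expansions can be found in \cite{Gu}. The theorem of \cite{DPT} applies whenever $U$ and $\tB$ are bounded in a pair of function spaces, such as those associated with the scale-critical Herz spaces. It says that, for small data or short times, the whole sequence \eqref{picard} converges to a solution at almost every frequency and at every time. Its proof solves \eqref{FMS} by contraction, identifies the solution with a cascade expectation, and transfers integrability to a vector-valued process on the same, possibly explosive, cascade.

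The closest earlier argument, and the simplest route to this theorem known to us, is the deterministic comparison of Lemari\'e-Rieusset \cite[Sec.\ 1]{LR19}; see also \cite[Sec.\ 8.7]{LR16}. Up to the constant in front of $\tB$, it goes as follows. One starts from an a.e.\ finite nonnegative supersolution $w$ of \eqref{FMS} with $w_0=|v_0|$, introduces the Picard iterates $w^{(n)}$ of that equation, and proves by induction that
\begin{equation}\label{LR}
0\le w^{(n)}\le w^{(n+1)}\le w,\qquad |v^{(n)}|\le w^{(n)},\qquad |v^{(n+1)}-v^{(n)}|\le w^{(n+1)}-w^{(n)}.
\end{equation}
Convergence follows by telescoping. To reach the theorem of \cite{DPT} in this way, one must also construct $w$, which takes a separate contraction argument.

Our main goal is to prove the theorem (Theorem \ref{main}) without constructing $w$ and without the comparison \eqref{LR}. We bound the increment $|v^{(n+1)}-v^{(n)}|$ directly by the function $g_n$, where
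\begin{equation}\label{gn}
g_0=U(|v_0|),\qquad g_n=\tB(g_0+\dots+g_{n-1},\,g_{n-1})\quad(n\ge1).
\end{equation}
The smallness condition of \cite{DPT} is just what makes $\|g_n\|\le\frac12\|g_{n-1}\|$, so the increments are summable almost everywhere. A second goal is to show that these majorants also give a rate of convergence and recover the probabilistic description of the limit.

The individual tools are not new. The inequality $|a\odot_\xi b|\le\frac12|a||b|$ comes from \cite[Sec.\ 2]{DPT}, and the use of monotonicity to pass from almost every time to every time comes from \cite[Sec.\ 3]{DPT}. Both are reproved below. Estimates of the form $a_{n+1}\le Ka_n\sum_{k\le n}a_k$ are a familiar device in Picard's method (e.g.\ \cite[Lemma G.3]{CD}), and the step from summable norms to a.e.\ convergence is that of the Riesz-Fischer theorem. Our contribution is to combine them, through \eqref{gn}, into a proof that needs nothing else and loses nothing in the constant.

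Section \ref{setup} contains the definitions and the pointwise bound for $B$. The theorem is proved in Section \ref{proof}. Section \ref{appl}, on which that proof does not depend, treats the rate of convergence and the cascades.

\section{Admissible settings and the bilinear term}\label{setup}

For $T\in(0,\infty]$, write $Q_T=\R^d\times(0,T)$. The following two definitions are those of \cite[Sec.\ 4.2]{DPT}.

\begin{defi}
A measurable function $v$ is an \emph{admissible solution} of \eqref{FNS} on $Q_T$ if there is a set $D\subset\R^d$ of full measure such that, at every point of $D\times(0,T)$, the integral $B(v,v)$ converges absolutely and \eqref{FNS} holds.
\end{defi}

\begin{defi}
Let $X$ be a normed space of measurable functions $\R^d\to\CC$ and $\cX_T$ a Banach space of measurable functions $Q_T\to\CC$, functions equal a.e.\ being identified. The pair $(X,\cX_T)$ is an \emph{admissible setting} for \eqref{FMS} if the maps $U:X\to\cX_T$ and $\tB:\cX_T\times\cX_T\to\cX_T$ are bounded. Their norms are written $\|U\|$ and $\|\tB\|$.
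\end{defi}

\begin{rem}\label{conv}
We keep two conventions that are implicit in \cite{DPT}.
\begin{enumerate}[(i)]
\item In a Banach space of measurable functions, a sequence that converges in norm has a subsequence that converges a.e.\ to the same limit. This standard property is recalled in the introduction of \cite{DPT}, and the proof there uses it to identify the norm limit of $w^{(n)}$ with its pointwise limit. We do not assume that $\cX_T$ is a lattice.
\item For a family of admissible settings $\{(X,\cX_\tau)\}_{\tau>0}$, the number $\|\tB\|$ is a bound common to all small $\tau$. This is how the proof in \cite{DPT} finds a time $\delta$ with $\|U(|v_0|)\|_{\cX_\delta}<1/(4\|\tB\|)$, and our proof works for any such $\delta$. Without a common bound, the limit condition in Theorem \ref{main}(b) would be void, since it could always be met by rescaling the norms.
\end{enumerate}
\end{rem}

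For fixed $\xi$, the substitution $\eta\mapsto\xi-\eta$ preserves Lebesgue measure. Hence the value of $B(f_1,f_2)$ at any given point is unaffected by changing $f_1,f_2$ on null sets. In particular, once $v^{(n)}$ is known a.e., \eqref{picard} defines $v^{(n+1)}$ at every point where the integral converges absolutely. Since $\odot_\xi$ is commutative, the same substitution shows that $B$ is symmetric, and so
\begin{equation}\label{squares}
B(f_1,f_1)-B(f_2,f_2)=B(f_1+f_2,\,f_1-f_2)
\end{equation}
wherever the integrals $B(f_j,f_k)$ converge absolutely.

\begin{lem}\label{half}
Let $f_1,f_2:Q_T\to\CC^d$ and $F_1,F_2:Q_T\to[0,\infty]$ be measurable, with $|f_j|\le F_j$ a.e. At every point with $\xi\neq0$ where $\tB(F_1,F_2)$ is finite, $B(f_1,f_2)$ converges absolutely and
\[
|B(f_1,f_2)|\le\tfrac12\tB(F_1,F_2).
\]
\end{lem}

\begin{proof}
For $a\in\CC^d$ we have $|a|^2=|e_\xi\cdot a|^2+|\pi_\xi a|^2$. By the Cauchy-Schwarz inequality in $\R^2$,
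\begin{equation}\label{cs}
2|a\odot_\xi b|\le|\pi_\xi a|\,|e_\xi\cdot b|+|e_\xi\cdot a|\,|\pi_\xi b|\le|a|\,|b|.
\end{equation}
Insert this into \eqref{B}.
\end{proof}

\section{Majorizing the increments}\label{proof}

The following is the theorem of \cite[Sec.\ 4.2]{DPT}, where it is stated for $d\ge3$.

\begin{thm}\label{main}
Let $d\ge2$ and let $v_0:\R^d\to\CC^d$ be measurable.
\begin{enumerate}[(a)]
\item (Global solution) Suppose that $(X,\cX_\infty)$ is an admissible setting for \eqref{FMS}, that $|v_0|\in X$, and that $\||v_0|\|_X<\frac{1}{4\|U\|\|\tB\|}$. Then there is a set $D\subset\R^d$ of full measure such that \eqref{picard} converges at every point of $D\times(0,\infty)$ to an admissible solution of \eqref{FNS}.
\item (Local solution) Suppose that $\{(X,\cX_\tau)\}_{\tau>0}$ is a family of admissible settings for \eqref{FMS}, that $|v_0|\in X$, and that $\|U(|v_0|)\|_{\cX_\tau}\to0$ as $\tau\to0$. Then there are $\delta>0$ and a set $D\subset\R^d$ of full measure such that \eqref{picard} converges at every point of $D\times(0,\delta)$ to an admissible solution of \eqref{FNS}.
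\end{enumerate}
\end{thm}

\begin{proof}
Take $T=\infty$ in case (a), and a sufficiently small $T=\delta$ in case (b). Then
\begin{equation}\label{small}
4r\|\tB\|\le1,\qquad\text{where } r=\|U(|v_0|)\|_{\cX_T}.
\end{equation}
Let $g_n$ be the nonnegative elements of $\cX_T$ defined by \eqref{gn}. We claim that for all $n\ge0$,
\begin{equation}\label{claim}
|v^{(n+1)}-v^{(n)}|\le g_n\ \text{ a.e.},\qquad \|g_n\|_{\cX_T}\le2^{-n}r.
\end{equation}
For $n=0$ both are equalities. Let $n\geq 1$ and assume \eqref{claim} for the indices below $n$. The function $S=g_0+\dots+g_{n-1}$ then dominates $|v^{(n)}|$ and $|v^{(n-1)}|$ a.e.\ and has norm at most $2r$. By Lemma \ref{half}, $v^{(n+1)}$ is defined a.e. Using also \eqref{squares} and \eqref{small}, we get
\begin{gather*}
|v^{(n+1)}-v^{(n)}|=\big|B(v^{(n)}+v^{(n-1)},\,v^{(n)}-v^{(n-1)})\big|\le\tfrac12\tB(2S,g_{n-1})=g_n\quad\text{a.e.},\\
\|g_n\|_{\cX_T}\le2r\|\tB\|\,\|g_{n-1}\|_{\cX_T}\le\tfrac12\|g_{n-1}\|_{\cX_T}.
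\end{gather*}
This proves \eqref{claim}.

The series $g=\sum g_n$ therefore converges in $\cX_T$. Its partial sums increase and have a subsequence converging a.e.\ to $g$, so $\sum g_n=g<\infty$ a.e. By \eqref{claim}, $v^{(n)}$ converges a.e.\ to a measurable function $v_*$, and $|v^{(n)}|\le g$ a.e.\ for all $n$.

It remains to reach every time. The function $\tB(g,g)$ belongs to $\cX_T$ and so is finite a.e. By Fubini's theorem there is a set $D\subset\R^d\setminus\{0\}$ of full measure such that, for each $\xi\in D$, $\tB(g,g)(\xi,t)$ is finite for a.e.\ $t\in(0,T)$. It is then finite for every $t\in(0,T)$, because $e^{t|\xi|^2}\tB(g,g)(\xi,t)$ is nondecreasing in $t$.

Fix $(\xi,t)\in D\times(0,T)$. By \eqref{cs}, the integrand of $B(v^{(n)},v^{(n)})(\xi,t)$ is dominated a.e.\ by that of $\tB(g,g)(\xi,t)$. By dominated convergence, $B(v_*,v_*)(\xi,t)$ converges absolutely and
\[
v(\xi,t):=\lim_{n\to\infty}v^{(n+1)}(\xi,t)=U(v_0)(\xi,t)+B(v_*,v_*)(\xi,t).
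\]
Since $v=v_*$ a.e., we may replace $v_*$ by $v$ inside the integral. Thus $v$ is an admissible solution.
\end{proof}

\begin{rem}
The factor $\frac12$ in \eqref{cs} absorbs the factor $2$ coming from $v^{(n)}+v^{(n-1)}$. This is why a plain geometric series reaches the constant $\frac14$. With only $|a\odot_\xi b|\le|a||b|$, the same induction would require $8r\|\tB\|\le1$. The $g_n$ are not the increments $w^{(n+1)}-w^{(n)}$ of \eqref{LR}, and no equation for their sum is used. The longer argument \eqref{LR} has a different advantage: it applies to any finite supersolution, however obtained, and together with \eqref{cs} it permits data twice as large as in Theorem \ref{main}(a).
\end{rem}

\section{Applications}\label{appl}

We keep the notation of the preceding proof, which used the hypotheses only through \eqref{small}.

\subsection{Pointwise rate of convergence}

\begin{cor}
Assume \eqref{small}, put $\theta=2r\|\tB\|\le\frac12$, and let $\theta<\rho<1$. There are a set $D'\subset D$ of full measure and a function $M\in\cX_T$, finite at every point of $D'\times(0,T)$, such that
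\[
|v-v^{(n+1)}|\le\rho^nM\quad\text{everywhere on }D'\times(0,T),\ \text{for all }n\ge0.
\]
\end{cor}

\begin{proof}
The induction above gives $\|g_n\|_{\cX_T}\le\theta^nr$. Hence $G=\sum\rho^{-k}g_k$ converges in $\cX_T$ and a.e. Almost everywhere, we have $g\le G$ and $|v-v^{(n)}|\le\sum_{k\ge n}g_k\le\rho^nG$. Put $M=\tB(G,G)$. By the argument used for $\tB(g,g)$, it is finite on $D'\times(0,T)$ for some $D'\subset D$ of full measure. On that set, \eqref{squares} and Lemma \ref{half} give
\[
|v-v^{(n+1)}|=|B(v+v^{(n)},v-v^{(n)})|\le\tfrac12\tB(2G,\rho^nG)=\rho^nM.\qedhere
\]
\end{proof}

\subsection{Cascade solutions}

Let $h:\R^d\setminus\{0\}\to(0,\infty)$ satisfy $h*h=|\xi|h$. For $d\ge3$, a multiple of $|\xi|^{1-d}$ will do. In the cascade of \cite{LJS,Bh,DPT}, a particle of frequency $\xi$, born at time $0$ in generation $0$, lives for an exponential time $T_0$ of rate $|\xi|^2$. It then splits into particles of frequencies $W_1$ and $W_2=\xi-W_1$, where $W_1$ is independent of $T_0$ and has density $h(\eta)h(\xi-\eta)/(|\xi|h(\xi))$. The two offspring start conditionally independent cascades, which we mark with primes.

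Let $I$ be the set of particles that split before time $t>0$. The \emph{minimal solution process} of \cite{DPT} is $\bX=0$ if $I$ is infinite, and is otherwise given by the terminating recursion
\begin{equation}\label{rec}
\bX(\xi,t)=\begin{cases}c_0v_0(\xi)/h(\xi)&\text{if }T_0\ge t,\\
\bX'(W_1,t-T_0)\odot_\xi\bX''(W_2,t-T_0)&\text{if }T_0<t.\end{cases}
\end{equation}
In the \emph{thinned} process $\bar\bX$ of \cite{LJS,Bh}, each particle $\sigma$ carries an independent fair coin $K_\sigma\in\{0,1\}$, and the product in \eqref{rec} at $\sigma$ is multiplied by $2K_\sigma$. Almost surely, then, $\bar\bX=\bX\prod_{\sigma\in I}2K_\sigma$ if $I$ is finite, and $\bar\bX=0$ otherwise.

Part (a) below is the equivalence theorem of \cite[Sec.\ 2.2]{DPT}, and the truncation in its proof is taken from \cite{Bh,DPT}. Part (b) shows that the majorants \eqref{gn} supply the integrability which it requires.

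\begin{prop}
Let $v_0:\R^d\to\CC^d$ be measurable and $T\in(0,\infty]$.
\begin{enumerate}[(a)]
\item One has $\E_\xi|\bar\bX|=\E_\xi|\bX|$. If this function is finite a.e.\ on $Q_T$, then
\[
\E_\xi\bar\bX=\E_\xi\bX=\lim_{n\to\infty}c_0v^{(n)}/h\quad\text{a.e.\ on }Q_T.
\]
\item If \eqref{small} holds, then $\E_\xi|\bX|\le c_0g/h<\infty$ a.e.\ on $Q_T$.
\end{enumerate}
\end{prop}

\begin{proof}
Given a cascade with $I$ finite, the nonnegative factor $\prod_{\sigma\in I}2K_\sigma$ has mean one. This proves the equalities between the expectations in (a).

Let $\bX_n=\bX$ if no particle of generation $n$ is born before time $t$, and $\bX_n=0$ otherwise. Then $\bX_0=0$, $|\bX_n|\le|\bX|$ and $\bX_n\to\bX$. Moreover, $\bX_{n+1}$ equals the right side of \eqref{rec} with $\bX'_n,\bX''_n$ in place of $\bX',\bX''$. Under the integrability assumption, conditioning on $(T_0,W_1)$ shows that the functions $(h/c_0)\E_\xi\bX_n$ satisfy \eqref{picard} a.e. Dominated convergence completes the proof of (a).

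For (b), put $m_n=(h/c_0)\E_\xi|\bX_{n+1}-\bX_n|$, so that $m_0=g_0$. For $n\ge1$, the difference $\bX_{n+1}-\bX_n$ vanishes if $T_0\ge t$, and otherwise equals
\[
(\bX'_n-\bX'_{n-1})\odot_\xi\bX''_n+\bX'_{n-1}\odot_\xi(\bX''_n-\bX''_{n-1}).
\]
Apply \eqref{cs} and condition on $(T_0,W_1)$. Since $(h/c_0)\E_\xi|\bX_k|\le m_0+\dots+m_{n-1}$ for $k\le n$, the result is $m_n\le\tB(m_0+\dots+m_{n-1},m_{n-1})$. By induction $m_n\le g_n$ a.e., and so $(h/c_0)\E_\xi|\bX|\le\sum m_n\le g$ a.e.
\end{proof}

\end{document}
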